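\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\bj}{\mathbf j}
\newcommand{\emb}{\operatorname{emb}}

\title{How few trees can an Eulerian digraph have?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an Eulerian digraph with $n$ vertices and average out-degree $d\geq k-1$ contains at least $nd(d-1)\cdots(d-k+1)$ labelled copies of every oriented tree with $k$ arcs, and we determine the extremal digraphs. This is the directed form of the counting version of the Erd\H{o}s--S\'os theorem proposed by Mubayi and Verstra\"ete. The proof also gives a sharp directed analogue of Kalai's conjecture on tight trees. It exposes the vertices in a random order, and uses a martingale to exchange in-neighbours for out-neighbours without loss.
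\end{abstract}

\section{Introduction}

The Erd\H{o}s--S\'os conjecture~\cite{Erdos} asserts that average degree greater than $k-1$ forces every tree with $k$ edges. It was proved in 2026 by GPT-6 Astra, through a count of initial segments of vertex orderings (see~\cite{RS,Wood}). Mubayi and Verstra\"ete proposed a quantitative version (see~\cite{MVcount} and~\cite[Section~2.2]{MVKalai}): a graph with $n$ vertices and average degree $d$ should contain at least $n(d)_k$ labelled copies of each such tree, where
\[
 (d)_k:=d(d-1)\cdots(d-k+1).
\]
This is the number of copies in a disjoint union of cliques of order $d+1$. Their conjecture was recently proved in~\cite{Counting}, together with its extension to tight trees in hypergraphs.

For digraphs, the corresponding hosts are the \emph{Eulerian} ones, in which each vertex has equal in-degree and out-degree. We allow opposite arcs and do not ask for connectivity, so every graph can be viewed as an Eulerian digraph. Here even a single long path is hard to find, because one cannot pass to a subdigraph of large minimum degree and embed greedily.

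The following standard example shows why. Take disjoint sets $V_1,\dots,V_\ell$ of size $s$, with all arcs from $V_i$ to $V_{i+1}$, and join each vertex of $V_\ell$ to each vertex of $V_1$ by its own directed path of length two. This digraph is Eulerian, and its average out-degree tends to $\ell+1$ as $s$ grows. However, every subdigraph has a vertex of out-degree at most one.

Bollob\'as and Scott~\cite{BS} conjectured that an Eulerian digraph of average out-degree $d$ nevertheless has a directed path of length $\Omega(d)$. After partial results in~\cite{HMSSY,JST,KLM}, Mubayi and Verstra\"ete~\cite{MVdigraph} presented a proof, also found by GPT-6 Astra, that $d>k-1$ forces every oriented tree with $k$ arcs. Riordan and Scott~\cite{RS} gave a shorter proof. This leaves the directed form of the counting problem. We write $\emb(T,D)$ for the number of injective maps $V(T)\to V(D)$ that send arcs to arcs.

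\begin{question}\label{q:main}
Let $T$ be an oriented tree with $k$ arcs. How small can $\emb(T,D)$ be, if $D$ is an Eulerian digraph with $n$ vertices and $dn$ arcs?
\end{question}

The lower bound in~\cite[Proposition~7.3]{MVdigraph} is $nk(d-k+1)$, and we know of no better one for general Eulerian digraphs. It is linear in $d$, whereas the bound for graphs has degree $k$. Our main result answers Question~\ref{q:main} for every tree and every density. For an integer $a\geq0$ and $\theta\in[0,1]$, let
\[
 \varphi_k(a+\theta):=(1-\theta)(a)_k+\theta(a+1)_k .
\]
By convexity, $\varphi_k(d)\geq(d)_k$ for all real $d\geq k-1$.

\begin{theorem}\label{thm:main}
Let $T$ be an oriented tree with $k\geq1$ arcs, and let $D$ be an Eulerian digraph with $n$ vertices and $dn$ arcs. Then $\emb(T,D)\geq n\varphi_k(d)$. In particular, if $d\geq k-1$, then
\[
 \emb(T,D)\geq nd(d-1)\cdots(d-k+1).
\]
\end{theorem}

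The first bound is attained for every $T$ and every rational $d=a+\theta$. Indeed, take a disjoint union of complete digraphs of orders $a+1$ and $a+2$, with a fraction $\theta$ of the vertices in the larger ones. When $d=k$, Theorem~\ref{thm:main} raises the guaranteed number of copies from $nk$ to $n\cdot k!$. For \emph{symmetric} digraphs, in which the reverse of each arc is also an arc, it gives the graph case of~\cite{Counting}.

In Section~\ref{sec:applications} we use the same argument to obtain a directed analogue of Kalai's conjecture, again with the sharp number of copies, and to count trees with a prescribed colour pattern.

We can also say exactly when the second bound of Theorem~\ref{thm:main} is attained. A digraph is \emph{$d$-regular} if all its in-degrees and out-degrees equal $d$.

\begin{theorem}\label{thm:equality}
In the setting of Theorem~\ref{thm:main}, let $k\geq2$ and $d>k-1$. Then $\emb(T,D)=n(d)_k$ if and only if $D$ is $d$-regular and one of the following holds:
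\begin{enumerate}[label=\upshape{(\alph*)},itemsep=0pt]
 \item $T$ is an out-star or an in-star;
 \item $T$ is any other orientation of a star, and $D$ is symmetric;
 \item $T$ is not an orientation of a star, and $D$ is a disjoint union of complete digraphs.
\end{enumerate}
\end{theorem}

\section{Preliminaries}

\subsection{Notation}

Digraphs are finite and have no loops or repeated arcs. The out-neighbourhood and in-neighbourhood of a vertex $v$ are $N^+(v)$ and $N^-(v)$. We write $\NN=\{1,2,\dots\}$, $x_+=\max\{x,0\}$ and $S-u=S\setminus\{u\}$. For a finite set $A$ and $\bj\in\NN^A$, the sum of the entries of $\bj$ is $|\bj|$. If $A$ is empty, then $\NN^A$ has one element, whose sum is $0$.

Random orderings are always uniform. Given an ordering $(\pi_1,\pi_2,\dots)$ of a finite set, we write $S_t=\{\pi_1,\dots,\pi_t\}$. For a set $P$, the function $\one_P$ takes the value $1$ on sets containing $P$ and the value $0$ on all other sets. Thus $\one:=\one_\emptyset$ is constant.

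\subsection{Short sketch}

Expose the vertices of the host in a random order. A copy of a branch of $T$ is attached to a vertex $v$ through a neighbour $u$ of $v$, at which the rest of the branch has already been found. To find one copy of $T$, we could always take the first such opportunity. To find many, we prescribe a number $j_i\in\NN$ for each arc other than the first, and take the $j_i$th opportunity. The idea of indexing embeddings by such a vector is used in~\cite{Counting}. We show that each vector $\bj$ succeeds for at least $(d-|\bj|)n$ choices of the first arc on average, and then sum over $\bj$.

The difficulty lies at the vertices of $T$ that have both an in-arc and an out-arc. If such a vertex is mapped to $v$, then we look for $u$ in, say, $N^+(v)$, but the price of waiting is the number of vertices of $N^-(v)$ exposed in the meantime. These two sets have the same size, yet at a stopping time the expected numbers of their exposed vertices can differ. In~\cite[Lemma~5.1]{MVdigraph} they are compared using an inequality for increasing families. We instead pair up the two neighbourhoods and move the opportunities between partners. This leaves the count of embeddings unchanged, and it turns the difference into a martingale (Lemma~\ref{lem:pairing}).

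\subsection{Balanced systems}

The proof uses very little about the host, so we work in a setting that also covers the applications. Let $r\geq2$. A \emph{tight $r$-tree} is a sequence of $r$-sets $e_1,\dots,e_k$ with the following property. For each $i\geq2$ there are a vertex $x_i\in e_i\setminus(e_1\cup\dots\cup e_{i-1})$ and an index $p(i)<i$ such that
\[
 s_i:=e_i-x_i\subseteq e_{p(i)}.
\]
We fix the choice of $p(i)$, and let $y_i$ be the unique vertex of $e_{p(i)}\setminus s_i$.

A \emph{system} for this tree on a finite set $V$ is a sequence $H_1,\dots,H_k$, where $H_i$ is a set of injections $e_i\to V$. An \emph{embedding} is an injection $e_1\cup\dots\cup e_k\to V$ whose restriction to $e_i$ lies in $H_i$ for each $i$. For $i\geq2$ and an injection $\alpha\colon s_i\to V$, let
\[
 I_i(\alpha):=\{\gamma(x_i):\gamma\in H_i,\ \gamma|_{s_i}=\alpha\}
 \quad\text{and}\quad
 J_i(\alpha):=\{\beta(y_i):\beta\in H_{p(i)},\ \beta|_{s_i}=\alpha\}.
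\]
For $n\in\NN$, the system is \emph{$n$-balanced} if, for each $i\geq2$, we have $|I_i(\alpha)|=|J_i(\alpha)|$ for all $\alpha$, and these sets are nonempty for at most $n$ maps $\alpha$.

\begin{theorem}\label{thm:system}
Every $n$-balanced system $H_1,\dots,H_k$ has at least $n\varphi_k(|H_1|/n)$ embeddings.
\end{theorem}

\subsection{Random orderings}

Let $U$ be a set of size $N$. For $S\subseteq U$, put
\[
 \nu_U(S):=\frac{|S|!\,(N-|S|)!}{(N+1)!}.
\]
If we add one new element to $U$ and order the resulting set at random, then $\nu_U$ is the distribution of the set of predecessors of the new element. The \emph{cost} on $U$ of a function $q$ is
\[
 c_U(q):=\sum_{S\subseteq U}\nu_U(S)\bigl(1-q(S)\bigr).
\]
We also use this notation when $q$ is defined on the subsets of a larger set. For $\sigma,q\colon 2^U\to\mathbb R$, define
\[
 (\sigma\star q)(S):=\sum_{R\subseteq S}\binom{|S|}{|R|}^{-1}\sigma(R)\,q(S\setminus R).
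\]
The coefficient here is the probability that $R$ is an initial segment of a random ordering of $S$. The operation $\star$ is bilinear, and it commutes with restriction to a subset of $U$. We call $\sigma$ a \emph{stopping weight} if $\sigma\geq0$ and $\sigma\star\one\leq1$ everywhere.

Our first lemma is a weighted form of the gluing step in the proof of the Erd\H{o}s--S\'os conjecture; compare~\cite[Lemma~5.2]{MVdigraph}.

\begin{lemma}\label{lem:glue}
Let $\sigma$ be a stopping weight on $2^U$, and let $q\colon2^U\to[0,1]$. Then $\sigma\star q$ takes values in $[0,1]$, and
\[
 c_U(\sigma\star q)\leq c_U(\sigma\star\one)+c_U(q).
\]
\end{lemma}

\begin{proof}
We have $0\leq\sigma\star q\leq\sigma\star\one\leq1$. For disjoint $R,X\subseteq U$,
\[
 \nu_U(R\cup X)\binom{|R|+|X|}{|R|}^{-1}
 =\frac{|R|!\,|X|!\,(N-|R|-|X|)!}{(N+1)!}
 =\nu_U(X)\binom{N-|X|}{|R|}^{-1}.
\]
Summing first over $R\subseteq U\setminus X$, we obtain
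\begin{align*}
 c_U(\sigma\star q)-c_U(\sigma\star\one)
 &=\sum_{S\subseteq U}\nu_U(S)\bigl(\sigma\star(\one-q)\bigr)(S)\\
 &=\sum_{X\subseteq U}\nu_U(X)\bigl(1-q(X)\bigr)\,(\sigma\star\one)(U\setminus X)\leq c_U(q).\qedhere
\end{align*}
\end{proof}

The second lemma lets $\star$ count disjoint unions. For a nonempty set $P$, let $\lambda_P(R):=|P|/|R|$ if $P\subseteq R$, and $\lambda_P(R):=0$ otherwise.

\begin{lemma}\label{lem:product}
Let $P,Q\subseteq U$ with $P\neq\emptyset$. Then
\[
 \frac{\lambda_P}{|P|!}\star\frac{\one_Q}{|Q|!}=
 \begin{cases}
  \one_{P\cup Q}/(|P|+|Q|)! &\text{if }P\cap Q=\emptyset,\\
  0&\text{otherwise.}
 \end{cases}
\]
\end{lemma}

\begin{proof}
Order $S\subseteq U$ at random. Then $\binom{|S|}{|R|}^{-1}\lambda_P(R)$ is the probability that $R$ is the shortest initial segment containing $P$. So $(\lambda_P\star\one_Q)(S)$ is the probability that $P\cup Q\subseteq S$ and every element of $Q$ comes after every element of $P$. This equals $|P|!\,|Q|!/(|P|+|Q|)!$ if $P$ and $Q$ are disjoint subsets of $S$, and equals $0$ otherwise.
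\end{proof}

The third lemma is the only place where we use that the two neighbourhoods have equal size.

\begin{lemma}\label{lem:pairing}
Let $I,J\subseteq U$ with $|I|=|J|$, and for each $u\in I$ let $g_u\colon2^{U-u}\to[0,1]$. There are stopping weights $\sigma_1,\sigma_2,\dots$ on $2^U$, all vanishing at $\emptyset$, such that the following hold.
\begin{enumerate}[label=\upshape{(\alph*)}]
 \item For every nonempty $R\subseteq U$,
 \[
  \sum_{j\in\NN}\sigma_j(R)=\frac1{|R|}\sum_{u\in I\cap R}g_u(R-u).
 \]
 \item For every $j\in\NN$,
 \[
  \sum_{w\in J}c_{U-w}(\sigma_j\star\one)\leq j+\sum_{u\in I}c_{U-u}(g_u).
 \]
 \item Let $\ell\geq0$ be an integer such that every $g_u$ vanishes on all sets of size less than $\ell$. If equality holds in \textup{(b)} for some $j$, then $|J|\geq j+\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a bijection $u\mapsto u^*$ from $I$ to $J$ that fixes each element of $I\cap J$. The sets $\{u,u^*\}$ with $u\in I$ are pairwise disjoint. For $R\subseteq U$ and $u\in I\cap R$, let
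\[
 z(u,R):=\begin{cases}u^*&\text{if }u^*\in R,\\ u&\text{otherwise.}\end{cases}
\]
In both cases $z(u,R)\in R$.

Consider the following experiment on a set $S\subseteq U$. Take a random ordering $(\pi_1,\pi_2,\dots)$ of $S$. Position $t$ is a \emph{chance for $u$} if $u\in I\cap S_t$ and $\pi_t=z(u,S_t)$. Each position is a chance for at most one $u$. Using independent coins, declare such a chance a \emph{success} with probability $g_u(S_t-u)$, and a \emph{failure} otherwise. Since $\pi_t$ is uniform in $S_t$ once $S_t$ is given, for every $R\subseteq S$ of size $t$ and every $u\in I\cap R$ we have
\begin{equation}\label{eq:chance}
 \PP(t\text{ is a chance for }u\mid S_t=R)=\frac1{|R|}.
\end{equation}

Let $\sigma_j(R)$ be the probability that, in the experiment on $R$, the $j$th success occurs at the last position, and let $\sigma_j(\emptyset)=0$. Conditional on $S_t=R$, the first $t$ steps of the experiment on $S$ form the experiment on $R$. Hence
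\begin{equation}\label{eq:stopped}
 (\sigma_j\star\one)(S)=\PP(\text{the experiment on $S$ has at least $j$ successes}).
\end{equation}
In particular, $\sigma_j$ is a stopping weight. The sum $\sum_j\sigma_j(R)$ is the probability that the last position in the experiment on $R$ is a success, so (a) follows from~\eqref{eq:chance}.

For (b), run the experiment on $U$, and let $N=|U|$. Let $\tau$ be the position of the $j$th success, with $\tau=N$ if there are fewer than $j$ successes. For $w\in J$, the set of predecessors of $w$ has distribution $\nu_{U-w}$, and given this set its ordering is uniform. So by~\eqref{eq:stopped}, $c_{U-w}(\sigma_j\star\one)$ is the probability that fewer than $j$ successes occur before $w$, that is, that $w\in S_\tau$. Thus
\begin{equation}\label{eq:left}
 \sum_{w\in J}c_{U-w}(\sigma_j\star\one)=\EE|J\cap S_\tau|.
\end{equation}

Let $C_t$ be the number of chances among the first $t$ positions, and let $M_t:=C_t-|J\cap S_t|$. If $\pi_t$ lies in both $I$ and $J$, or in neither, then $M_t=M_{t-1}$. For a pair $\{u,u^*\}$ with $u\in I\setminus J$, there are two possibilities.
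\begin{itemize}[itemsep=0pt]
 \item If $u$ comes before $u^*$, then both positions are chances. So $M$ increases by one at $u$ and does not change at $u^*$.
 \item If $u^*$ comes before $u$, then neither position is a chance. So $M$ decreases by one at $u^*$ and does not change at $u$.
\end{itemize}
Thus $M$ changes only when the first element of such a pair appears. Given the first $t-1$ steps, including their coins, the two elements of an untouched pair are equally likely to come next. Hence $(M_t)$ is a martingale with $M_0=0$. As $\tau$ is a bounded stopping time,
\begin{equation}\label{eq:martingale}
 \EE|J\cap S_\tau|=\EE C_\tau.
\end{equation}

Let $Y$ and $F$ be the total numbers of successes and failures. Then $C_\tau\leq\min\{j,Y\}+F$. For $u\in R\subseteq U$ we have $\binom{N}{|R|}^{-1}|R|^{-1}=\nu_{U-u}(R-u)$, so~\eqref{eq:chance} gives
\[
 \EE F=\sum_{u\in I}\ \sum_{R\ni u}\nu_{U-u}(R-u)\bigl(1-g_u(R-u)\bigr)=\sum_{u\in I}c_{U-u}(g_u).
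\]
Together with~\eqref{eq:left} and~\eqref{eq:martingale}, this proves (b).

If equality holds in (b), then $Y\geq j$ with probability one. Consider an ordering that begins with all the elements of $J$. It has no chance after position $|J|$. Under the assumption in (c), it has no success among the first $\ell$ positions. Hence $j\leq|J|-\ell$, which proves (c).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\textbf{Step 0 (Setting up).}
List the arcs of $T$ so that every initial part of the list forms a tree. Their vertex sets $e_1,\dots,e_k$ form a tight $2$-tree. Let $H_i$ consist of the injections $e_i\to V(D)$ that send the $i$th arc to an arc of $D$, so that $|H_1|=dn$. A map $\alpha\colon s_i\to V(D)$ is a choice of one vertex $v$, and each of $I_i(\alpha)$ and $J_i(\alpha)$ is either $N^+(v)$ or $N^-(v)$. Since $D$ is Eulerian, this system is $n$-balanced. It therefore suffices to prove Theorem~\ref{thm:system}.

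So let $H_1,\dots,H_k$ be any $n$-balanced system on a set $V$, and write $|H_1|=dn$. Regard $\{1,\dots,k\}$ as a tree with root $1$, in which $p(i)$ is the parent of $i$. Let $A_i$ be the set of descendants of $i$, not including $i$, and let $W_i:=\{x_h:h\in A_i\}$. Then $W_i$ is disjoint from $e_i$, and $e_h\subseteq e_i\cup W_i$ for all $h\in A_i$.

An \emph{extension} of $\beta\in H_i$ is an injection $e_i\cup W_i\to V$ that agrees with $\beta$ on $e_i$, and whose restriction to $e_h$ lies in $H_h$ for every $h\in A_i$. Put $U_\beta:=V\setminus\beta(e_i)$. For $S\subseteq U_\beta$, let $X_\beta(S)$ be the number of extensions of $\beta$ that map $W_i$ into $S$.

\medskip
\textbf{Step 1 (The inductive statement).}
For each $i$, each $\beta\in H_i$ and each $\bj\in\NN^{A_i}$, we will define a function $q_{\bj,\beta}\colon2^{U_\beta}\to[0,1]$ such that
\begin{equation}\label{eq:count}
 \sum_{\bj\in\NN^{A_i}}q_{\bj,\beta}=\frac{X_\beta}{|A_i|!}\qquad\text{for all }\beta\in H_i,
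\end{equation}
and
\begin{equation}\label{eq:cost}
 \sum_{\beta\in H_i}c_{U_\beta}(q_{\bj,\beta})\leq|\bj|\,n\qquad\text{for all }\bj\in\NN^{A_i}.
\end{equation}
We work from the leaves towards the root. If $A_i=\emptyset$, then $q_{\bj,\beta}:=\one$ satisfies both conditions. In Steps~2 and~3, we assume that $i$ has at least one child, and that the functions have been defined for all its children.

\medskip
\textbf{Step 2 (Attaching one branch).}
Fix a child $h$ of $i$, and let $B_h:=\{h\}\cup A_h$. Let $\alpha\colon s_h\to V$ be an injection with $I_h(\alpha)\neq\emptyset$, and let $\bj'\in\NN^{A_h}$. For $u\in I_h(\alpha)$, let $\alpha_u\in H_h$ be the map that agrees with $\alpha$ on $s_h$ and sends $x_h$ to $u$. Apply Lemma~\ref{lem:pairing} with
\[
 U=V\setminus\alpha(s_h),\qquad I=I_h(\alpha),\qquad J=J_h(\alpha),\qquad g_u=q_{\bj',\alpha_u}.
\]
Denote the $j$th stopping weight obtained by $\sigma^h_{(j,\bj'),\alpha}$. Here we view $(j,\bj')$ as an element of $\NN^{B_h}$.

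The maps $\beta\in H_i$ correspond bijectively to the pairs $(\alpha,w)$ with $w\in J_h(\alpha)$, via $\alpha=\beta|_{s_h}$ and $w=\beta(y_h)$. Under this correspondence, $U_\beta=U-w$. Likewise, the maps in $H_h$ correspond to the pairs $(\alpha,u)$ with $u\in I_h(\alpha)$. Sum Lemma~\ref{lem:pairing}(b) over the at most $n$ choices of $\alpha$, and use~\eqref{eq:cost} for $h$. This gives
\begin{equation}\label{eq:branchcost}
 \sum_{\beta\in H_i}c_{U_\beta}\bigl(\sigma^h_{(j,\bj'),\beta|_{s_h}}\star\one\bigr)
 \leq jn+\sum_{\gamma\in H_h}c_{U_\gamma}(q_{\bj',\gamma})
 \leq(j+|\bj'|)\,n.
\end{equation}

A \emph{branch map at $(h,\alpha)$} is an extension $\psi$ of $\alpha_u$, for some $u\in I_h(\alpha)$. Its set of new images is $P(\psi):=\psi(\{x_h\}\cup W_h)$, which has size $|B_h|=|A_h|+1$. By Lemma~\ref{lem:pairing}(a) and~\eqref{eq:count} for $h$, every nonempty $R\subseteq U$ satisfies
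\begin{equation}\label{eq:branchcount}
 \sum_{(j,\bj')\in\NN^{B_h}}\sigma^h_{(j,\bj'),\alpha}(R)
 =\frac1{|R|}\sum_{u\in I_h(\alpha)\cap R}\frac{X_{\alpha_u}(R-u)}{|A_h|!}
 =\sum_{\psi}\frac{\lambda_{P(\psi)}(R)}{|B_h|!},
\end{equation}
where $\psi$ ranges over the branch maps at $(h,\alpha)$. The first and last expressions also agree at $R=\emptyset$, where both vanish.

\medskip
\textbf{Step 3 (Joining the branches).}
Let $h_1,\dots,h_b$ be the children of $i$. The sets $B_{h_1},\dots,B_{h_b}$ partition $A_i$, so each $\bj\in\NN^{A_i}$ splits into vectors $\bj_a\in\NN^{B_{h_a}}$ for $1\leq a\leq b$. Given $\beta\in H_i$, let $\alpha^{(a)}$ be its restriction to $s_{h_a}$, and let $\rho_a$ be the restriction of $\sigma^{h_a}_{\bj_a,\alpha^{(a)}}$ to the subsets of $U_\beta$. Define
\[
 q_{\bj,\beta}:=\rho_1\star\bigl(\rho_2\star(\cdots\star(\rho_b\star\one))\bigr).
\]
By Lemma~\ref{lem:glue}, this function takes values in $[0,1]$, and its cost is at most $\sum_a c_{U_\beta}(\rho_a\star\one)$. Summing over $\beta$ and applying~\eqref{eq:branchcost} to each child gives~\eqref{eq:cost}.

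To check~\eqref{eq:count}, fix $\beta$ and sum over $\bj$, using~\eqref{eq:branchcount} and the bilinearity of $\star$. We obtain one term for each tuple $(\psi_1,\dots,\psi_b)$, where $\psi_a$ is a branch map at $(h_a,\alpha^{(a)})$. If some $P(\psi_a)$ is not contained in $U_\beta$, then $\lambda_{P(\psi_a)}$ vanishes on $2^{U_\beta}$, and so does the term. By Lemma~\ref{lem:product}, the term also vanishes if two of the sets $P(\psi_a)$ meet. In all other cases it equals
\[
 \frac{\one_{P(\psi_1)\cup\dots\cup P(\psi_b)}}{|A_i|!}.
\]
The tuples for which the sets $P(\psi_a)$ are pairwise disjoint subsets of $U_\beta$ are exactly those that combine with $\beta$ into an extension of $\beta$. Each extension arises from one such tuple. This proves~\eqref{eq:count} and completes the induction.

\medskip
\textbf{Step 4 (Counting the embeddings).}
We have $|A_1|=k-1$, and the embeddings are exactly the extensions of the maps in $H_1$. Let $E$ be their number. A fixed subset of $U_\beta$ of size $k-1$ lies in a set with distribution $\nu_{U_\beta}$ with probability $1/k$, since the new element must come last among $k$ elements. So averaging~\eqref{eq:count} with respect to $\nu_{U_\beta}$ and summing over $\beta\in H_1$ gives
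\begin{equation}\label{eq:final}
 \frac{E}{k!}=\sum_{\bj\in\NN^{A_1}}\Bigl(dn-\sum_{\beta\in H_1}c_{U_\beta}(q_{\bj,\beta})\Bigr)
 \geq n\sum_{\bj\in\NN^{A_1}}(d-|\bj|)_+.
\end{equation}
The inequality holds term by term, by~\eqref{eq:cost} and because every cost is at most $1$.

As a function of $d\geq0$, the last sum is linear between consecutive integers. For an integer $d$, it counts the $k$-tuples of positive integers with sum at most $d$, of which there are $\binom dk$. Hence the sum equals $\varphi_k(d)/k!$, and $E\geq n\varphi_k(d)$. This proves Theorems~\ref{thm:system} and~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:equality}}

Suppose first that $D$ is $d$-regular. In cases (a) and (b), each vertex is the centre of exactly $(d)_k$ labelled copies of $T$. In case (c), each component has $d+1$ vertices and contains $(d+1)(d)_k$ copies. So $\emb(T,D)=n(d)_k$ in all three cases. For the converse, assume that $\emb(T,D)=n(d)_k$.

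\medskip
\textbf{Step 1 (The host is regular).}
As $k\geq2$, the function $(x)_k$ is strictly convex for $x\geq k-1$. So $\varphi_k(d)>(d)_k$ unless $d$ is an integer. By Theorem~\ref{thm:main}, $d$ is an integer, and thus $d\geq k$.

In Step~0 of Section~\ref{sec:main}, take the first arc to be incident with a leaf. List the other arcs so that $e_2,\dots,e_i$ form a tree for each $i\geq2$, with $e_2$ meeting $e_1$. We can then choose $p(i)\geq2$ for all $i\geq3$, so that $2$ is the only child of $1$ and $|A_2|=k-2$.

Let $\bj'\in\NN^{A_2}$ have all entries equal to $1$, let $j:=d-k+2$, and let $\bj:=(j,\bj')$. Then $|\bj|=d$. Equality holds in every term of~\eqref{eq:final}, so
\[
 \sum_{\beta\in H_1}c_{U_\beta}(q_{\bj,\beta})=dn.
\]
Since $2$ is the only child of $1$, this sum is the left-hand side of~\eqref{eq:branchcost} for $h=2$. Hence equality holds throughout~\eqref{eq:branchcost}. It follows that all $n$ vertices $v$ of $D$ occur as choices of $\alpha$, and that equality holds in Lemma~\ref{lem:pairing}(b) for each of them.

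By~\eqref{eq:count}, the functions $q_{\bj',\gamma}$ with $\gamma\in H_2$ vanish on sets of size less than $k-2$. So Lemma~\ref{lem:pairing}(c) gives $|N^+(v)|=|N^-(v)|\geq j+k-2=d$ for every $v$. As $d$ is the average out-degree, $D$ is $d$-regular.

\medskip
\textbf{Step 2 (Embedding greedily).}
Take any list of the arcs of $T$ in which every initial part forms a tree, and embed the arcs in this order. There are $nd$ choices for the first arc. For $i\geq2$, the new vertex of the $i$th arc must be placed in a prescribed in- or out-neighbourhood. This set has size $d$ and contains at most $i-1$ used vertices. So there are at least $d-i+1\geq1$ choices.

Since the total number of embeddings is $n(d)_k$, there must always be exactly $d-i+1$ choices. In other words, the following holds for every such list and every embedding of its first $i-1$ arcs.
\begin{enumerate}[label=\textbf{(G)}]
 \item If the $i$th arc is attached at a vertex with image $v$, then the prescribed neighbourhood of $v$ contains all used vertices other than $v$.\label{G}
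\end{enumerate}

\medskip
\textbf{Step 3 (Identifying the host).}
If $T$ is an out-star or an in-star, then (a) holds. Otherwise, we claim that $D$ is symmetric. If $T$ contains a directed path with two arcs, we start the list with these arcs, in their order along the path. The first may be mapped to any arc $uv$ of $D$, and~\ref{G} gives $u\in N^+(v)$.

If $T$ has no such path, then it is not an orientation of a star, and it contains a path of the form $x\to y\leftarrow z\to t$. Starting the list with $xy,zy,zt$, we see from~\ref{G} that any two vertices with a common out-neighbour are joined in both directions. Starting with $zt,zy,xy$, we see the same for any two vertices with a common in-neighbour. Now let $uv$ be an arc of $D$, and let $u'\neq u$ be another in-neighbour of $v$. Then $u'u$ is an arc, so $u'$ is a common in-neighbour of $u$ and $v$. Hence $vu$ is an arc, which proves the claim.

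If $T$ is an orientation of a star, we now have (b). If not, we start the list with three arcs that form a path in the underlying tree. As $D$ is symmetric, the first two may be mapped onto any path $uvw$ in the underlying graph of $D$. By~\ref{G}, $u$ and $w$ are adjacent. So every component of $D$ is complete, and (c) holds.\qed

\section{Applications}\label{sec:applications}

We give two further instances of Theorem~\ref{thm:system}, and then a consequence of Theorem~\ref{thm:main} for digraphs that need not be Eulerian.

\subsection{A directed form of Kalai's conjecture}

Kalai's conjecture extends the Erd\H{o}s--S\'os conjecture to tight trees in $r$-uniform hypergraphs. It was proved in~\cite{MVKalai}, and its counting version in~\cite{Counting}. We obtain directed analogues of both.

A \emph{directed $r$-graph} $H$ is a set of ordered $r$-tuples of distinct vertices, called edges. The \emph{tail} of an edge is the tuple of its first $r-1$ entries, and its \emph{head} is the tuple of its last $r-1$ entries. We call $H$ \emph{Eulerian} if every $(r-1)$-tuple is the tail of as many edges as it is the head of, and we write $\partial H$ for the set of all tails.

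An \emph{oriented tight $r$-tree} is built from a single edge by repeating the following operation: choose the head or the tail of an existing edge, and form a new edge by adding a new vertex at either end of this tuple. For $r=2$ these are the oriented trees. For every $r$ they include the directed tight paths, whose edges are the tuples of $r$ consecutive terms of a sequence of distinct vertices.

\begin{corollary}\label{cor:hyper}
Let $H$ be a nonempty Eulerian directed $r$-graph, and let $d=|H|/|\partial H|$. Then $H$ contains at least $|\partial H|\,\varphi_k(d)$ labelled copies of every oriented tight $r$-tree with $k$ edges. In particular, it contains every such tree if $|H|>(k-1)|\partial H|$.
\end{corollary}

\begin{proof}
Let $e_1,\dots,e_k$ be the vertex sets of the edges in the order of construction, and let $p(i)$ be the index of the edge whose head or tail was used to form the $i$th edge. Let $H_i$ consist of the injections on $e_i$ that send the $i$th edge to an edge of $H$. Each of $|I_i(\alpha)|$ and $|J_i(\alpha)|$ counts the edges of $H$ that have a certain tuple as their head, or those that have it as their tail. The tuple is the same in both cases, so the system is $|\partial H|$-balanced. Now apply Theorem~\ref{thm:system}, and note that $\varphi_k(d)>0$ for $d>k-1$.
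\end{proof}

For an integer $d\geq1$, the directed $r$-graph of all $r$-tuples of distinct elements of a set of size $d+r-1$ attains the bound. Taking $d=k-1$ shows that the condition in the last sentence of Corollary~\ref{cor:hyper} cannot be weakened.

\subsection{Trees with a prescribed colour pattern}

Suppose that we have several graphs on one vertex set, and that each edge of a tree must be embedded in a prescribed one of them. Large average degrees do not suffice, since two graphs with their edges on disjoint sets of vertices have no path that uses both. If the degrees agree at each vertex, however, the bound for a single graph remains valid.

\begin{corollary}\label{cor:colour}
Let $G_1,\dots,G_\ell$ be graphs on a common set $V$ of $n$ vertices. Suppose that each vertex has the same degree in all of them, and let $d$ be their average degree. Let $T$ be a tree with $k\geq1$ edges, and let $\chi\colon E(T)\to\{1,\dots,\ell\}$. Then at least $n\varphi_k(d)$ injections $V(T)\to V$ send each edge $e$ of $T$ to an edge of $G_{\chi(e)}$.
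\end{corollary}

\begin{proof}
List the edges of $T$ as a tight $2$-tree $e_1,\dots,e_k$, and let $H_i$ consist of the injections that send $e_i$ to an edge of $G_{\chi(e_i)}$. Then $|H_1|=dn$, and the assumption on the degrees makes the system $n$-balanced. Apply Theorem~\ref{thm:system}.
\end{proof}

\subsection{Digraphs that are far from acyclic}

Let $\operatorname{fas}(D)$ be the least number of arcs whose deletion makes the digraph $D$ acyclic.

\begin{corollary}
If $D$ is a digraph on $n$ vertices and $T$ is an oriented tree with $k\geq1$ arcs, then $\emb(T,D)\geq n\varphi_k(\operatorname{fas}(D)/n)$.
\end{corollary}

\begin{proof}
A maximal family of arc-disjoint directed cycles forms an Eulerian digraph on $V(D)$. Deleting its arcs makes $D$ acyclic, so it has at least $\operatorname{fas}(D)$ arcs. Since $\varphi_k$ is nondecreasing, the bound follows from Theorem~\ref{thm:main}.
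\end{proof}

\end{document}
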